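\documentclass{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cdeg}{\operatorname{cdeg}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}

\title{Repairing many failures of a Reed-Solomon code\\ for the price of one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When several nodes of a Reed-Solomon-coded storage system fail, a repair center can rebuild them from a few bits sent by each survivor. For full-length codes of length $n$ and constant rate, the best known bandwidth for $r$ failures is of order $n\log r$ bits, and is due to Mardia, Bartan and Wootters. We remove the factor $\log r$ for a wide range of $r$. If the alphabet has a subfield of fixed size $q$, and the rate is any constant below $1-1/q$, then any $n^{c/\log\log n}$ failures can be repaired from a single subfield symbol per surviving node. As the rate approaches $1-1/q$, this approaches the lower bound for linear repair of \emph{one} failure. With a larger subfield, still of constant size, one symbol per node repairs almost every pattern of $n^{1-\eta}$ failures.
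\end{abstract}

\section{Introduction}\label{sec:intro}

A Reed-Solomon code stores a file, viewed as a polynomial of degree less than $k$ over a finite field $F$, by placing one of its values on each of $n$ nodes. Any $k$ nodes determine the file, so lost nodes can always be rebuilt by downloading $k$ whole symbols. This is often wasteful, and the theory of regenerating codes~\cite{DGWW10} asks how small the total download, or \emph{repair bandwidth}, can be made.

For one failure in a full-length code ($n=|F|$), Guruswami and Wootters~\cite{gw} found a scheme that saves a great deal. If $B\subseteq F$ is a subfield of size $q$ and the rate is at most $1-1/q$, each survivor needs to send only one element of $B$. At rate $1-1/q$, no linear scheme does better.

This paper concerns $r$ simultaneous failures, repaired by a single center. In the known schemes, the amount sent by each survivor grows with $r$. We show that it need not: after an arbitrarily small sacrifice in rate, one element of $B$ per survivor is enough for a nearly polynomial number of failures.

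\subsection{Previous work and our contributions}

Write $t=[F:B]$. When $t$ is enormous compared to $n$, there are Reed-Solomon codes that meet the cut-set bound for multiple failures~\cite{TYB}, and trade-offs between $t$ and bandwidth are studied in~\cite{LWJ}. We work in the usual regime for Reed-Solomon codes, where $n$ is comparable to $|F|$.

In this regime, Dau, Duursma, Kiah and Milenkovic~\cite{DDKM} handled two and three failures; see also~\cite{subspace,ZZ}. Mardia, Bartan and Wootters~\cite{MBW}, building on~\cite{gw,DM}, handled every $r\le n-k$. Their main result for Reed-Solomon codes~\cite[Theorem 2]{MBW} is a scheme that downloads
\begin{equation}\label{eq:mbw}
\min_{r'\ge r}\ (n-r')\left(t-\left\lfloor \log_q\frac{n-k+r'-1}{2r'-1}\right\rfloor\right)
\end{equation}
symbols of $B$. Contacting fewer nodes can improve this. In the form recorded by Kiah, Kim, Kruglik, Ling and Wang~\cite{KKKLW}, the scheme takes $t-s$ symbols from each of $D$ helpers whenever $k+(q^s-1)(2r-1)\le D\le n-r$. This condition forces $q^sr\le q^t$, so every choice of parameters costs at least $k\log_2 r$ bits. A second scheme in~\cite{MBW}, for small $r$, takes about $r$ symbols per helper.

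To our knowledge, $O(n\log r)$ bits has remained the best bound at constant rate. Shutty and Wootters~\cite{SW} compute one linear function of the file from $O(n)$ bits, even in the presence of many failures, but repeating this for each lost symbol costs $O(rn)$. The schemes of~\cite{KKKLW} also recover a single linear combination. Whether \eqref{eq:mbw} is asymptotically tight is the first open question of~\cite{MBW}.

We show that it is not. For full-length codes, our results are as follows.
\begin{enumerate}
\item \textbf{Every failure pattern.} Our main result is Theorem~\ref{thm:main}. It has two asymptotic consequences.
\begin{itemize}
\item Fix $q$ and a rate below $1-1/q$. There is $c>0$ so that, for large $n$, any $r\le n^{c/\log\log n}$ failures can be repaired with at most
\[ (n-r)\log_2 q \quad\text{bits} \]
(Corollary~\ref{cor:one}). This saves a factor of order $\log r$, which can be as large as $\log n/\log\log n$. The bound is optimal among linear schemes up to a constant factor, and that factor tends to $1$ as the rate tends to $1-1/q$.
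\item For larger $r$ the saving declines gradually. If $n=2^\ell$ with $\ell$ a power of two, then at any constant rate, and for all $2\le r\le n-k$, the bandwidth is
\[ O\left(n+n\log r\cdot e^{-c\log n/\log r}\right)\quad\text{bits} \]
(Corollary~\ref{cor:tradeoff}). This is $o(n\log r)$ whenever $r\to\infty$ and $r=n^{o(1)}$.
\end{itemize}
\item \textbf{Small block lengths.} Theorem~\ref{thm:small} gives a closed-form scheme for fewer failures. For the $[256,79]$ code used as a benchmark in~\cite{KKKLW}, it repairs two failures with $246$ bits, compared with $409$ for the schemes of~\cite{MBW}.
\item \textbf{Almost every failure pattern.} Fix any rate below $1$ and any $\eta>0$. If $q$ is a large enough constant, one symbol of $B$ per survivor repairs all but a $1/(n-1)$ fraction of the sets of $r$ nodes, for every $r\le n^{1-\eta}$ (Theorem~\ref{thm:random}).
\end{enumerate}
High rates require a suitable subfield, as they do in~\cite{gw,SW}; the bound \eqref{eq:mbw} has no such requirement. For example, Corollary~\ref{cor:one} covers all rates below $1/2$ over every large binary field $\mathbb{F}_{2^\ell}$, and all rates below $3/4$ when $\ell$ is even.

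\paragraph{Techniques.}
From~\cite{gw,MBW} we take the use of dual codewords, and the device of dividing by the polynomial that vanishes on the failed nodes. The numerators in~\cite{MBW} are linearized polynomials composed with polynomials of degree up to $2r-1$, and this composition is the source of the factor $\log r$. Our numerators are traces of polynomials whose exponents have small base-$q$ digits. They are words of an extended BCH code. The abundance of such words was used by Guruswami and Rudra~\cite{GR} to prove limits on list recovery, and the related cyclotomic structure is used for single-failure repair in~\cite{KKK,KKLK}.

The main work is to show that these polynomials can interpolate on an \emph{arbitrary} set of $r$ points. For this we adapt an argument about additive bases, due to Lev, Muzychuk and Pinchasi~\cite{LMP} and to Hatami and de Quehen~\cite{HdQ}, which iterates Pl\"unnecke's inequality~\cite{Plu}. We need a version of that inequality for coordinatewise products of codes. We prove it by the method of Petridis~\cite{Pet}, which Lecouvey~\cite{Lec} has previously applied to dimensions in algebras.

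\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and the repair model. Section~\ref{sec:framework} reduces repair with one symbol per helper to an interpolation problem. Section~\ref{sec:schemes} solves that problem in the three settings above, and Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\paragraph{Finite field notation.}
Throughout, $B\subseteq F$ are finite fields with $|B|=q$ and $|F|=q^t$. The trace $\tr(x)=\sum_{i=0}^{t-1}x^{q^i}$ is a $B$-linear map from $F$ to $B$, and $\tr(\zeta x)=0$ for all $\zeta\in F$ only if $x=0$. For $S\subseteq F$, let $Z_S(X)=\prod_{\gamma\in S}(X-\gamma)$, and let $Z_S'$ be its derivative. The coefficient of $X^{|S|-1}$ in Lagrange's interpolation formula gives
\begin{equation}\label{eq:parity}
\sum_{\gamma\in S}\frac{g(\gamma)}{Z_S'(\gamma)}=0\qquad\text{for all } g\in F[X] \text{ with } \deg g\le |S|-2.
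\end{equation}

\paragraph{Polynomial notation.}
Let $\cR=F[Y_0,\ldots,Y_{t-1}]$. For $G\in\cR$, put
\[ \widehat G(X)=G\big(X,X^q,\ldots,X^{q^{t-1}}\big)\in F[X]. \]
Let $\sigma$ be the ring automorphism of $\cR$ that raises each coefficient to the $q$th power and sends $Y_j$ to $Y_{j+1\bmod t}$. Because $\gamma^{q^t}=\gamma$ on $F$,
\begin{equation}\label{eq:frob}
\widehat{\sigma^iG}(\gamma)=\widehat G(\gamma)^{q^i}\qquad\text{for all }\gamma\in F.
\end{equation}
The \emph{cyclic degree} of $G$ is $\cdeg G=\max_{0\le i<t}\deg\widehat{\sigma^iG}$.

\subsection{Definitions}

The Reed-Solomon code of dimension $k$ on a set $A\subseteq F$ of $n$ evaluation points is
\[ \cC=\{(f(\gamma))_{\gamma\in A}\,:\, f\in F[X],\ \deg f<k\}. \]
We name each node by its evaluation point. The code is \emph{full-length} if $A=F$. We use the centralized model of~\cite{MBW}.

\begin{definition}
A set $I\subseteq A$ can be \emph{repaired with bandwidth $b$} if there are maps $g_\gamma:F\to B^{b_\gamma}$, for $\gamma\in A\setminus I$, with $\sum_\gamma b_\gamma\le b$, such that for every $f$ of degree less than $k$ the messages $g_\gamma(f(\gamma))$ determine $(f(\alpha))_{\alpha\in I}$. The nodes with $b_\gamma>0$ are the \emph{helpers}. The code has an \emph{exact centralized repair scheme for $r$ failures} with bandwidth $b$ if every set of at most $r$ nodes can be repaired with bandwidth $b$.
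\end{definition}

It is enough to treat sets of size exactly $r$, since a smaller set can be padded. A scheme is \emph{linear} if the messages and the reconstruction are $B$-linear, as all of ours will be. We measure our schemes against the following bound, which applies to every $r\ge1$ because it applies to $r=1$.

\begin{proposition}[\cite{gw}]\label{prop:lb}
Every linear repair scheme for one failure in a Reed-Solomon code of length $n$ and dimension $k$ has bandwidth at least $(n-1)\log_q\frac{n-1}{n-k}$ symbols of $B$.
\end{proposition}

\section{Framework}\label{sec:framework}

This section gives a sufficient condition for one symbol per helper to repair a set $I$.

\begin{definition}
Let $\alpha\in I\subseteq F$. A polynomial $H\in\cR$ \emph{isolates $\alpha$ in $I$} if $\widehat H(\alpha)=1$ and $\widehat H(\beta)=0$ for all $\beta\in I\setminus\{\alpha\}$. A \emph{repair family of degree $\Delta$} for $I$ is a collection of polynomials
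\[ G_\alpha=(Y_0-\alpha)\,H_\alpha K_\alpha\qquad(\alpha\in I) \]
such that $H_\alpha$ and $K_\alpha$ both isolate $\alpha$ in $I$, and $\cdeg G_\alpha\le\Delta$.
\end{definition}

\begin{theorem}\label{thm:framework}
Let $\cC$ be a Reed-Solomon code of dimension $k$ on a set $A$ of $n$ points. Suppose that $I\subseteq A$ has size $r$ and has a repair family of degree $\Delta$, where $n\ge k+\Delta-r+1$. Then $I$ can be repaired by downloading one symbol of $B$ from each of any $k+\Delta-2r+1$ surviving nodes.
\end{theorem}

\begin{proof}
Fix $\alpha\in I$ and $\zeta\in F$, and define
\begin{equation}\label{eq:T}
T(X)=\sum_{i=0}^{t-1}\zeta^{q^i}\,\widehat{\sigma^iG_\alpha}(X)
=\sum_{i=0}^{t-1}\zeta^{q^i}(X-\alpha)^{q^i}\,\widehat{\sigma^iH_\alpha}(X)\,\widehat{\sigma^iK_\alpha}(X).
\end{equation}
Then $\deg T\le\Delta$. By \eqref{eq:frob}, $T(\gamma)=\tr(\zeta\widehat{G_\alpha}(\gamma))\in B$ for every $\gamma\in F$.

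We examine $T$ at the failed nodes. At $\beta\in I\setminus\{\alpha\}$, the last two factors of each summand in \eqref{eq:T} vanish, by \eqref{eq:frob}. So $(X-\beta)^2$ divides $T$. Modulo $(X-\alpha)^2$, the summands with $i\ge1$ are zero and the summand with $i=0$ is $\zeta(X-\alpha)$. It follows that $P=T/Z_I$ is a polynomial of degree at most $\Delta-r$, with
\begin{equation}\label{eq:P}
P(\alpha)=\frac{\zeta}{Z_I'(\alpha)},\qquad P(\beta)=0\quad\text{for }\beta\in I\setminus\{\alpha\}.
\end{equation}
(Taking $\zeta\neq0$ shows that $\Delta\ge 2r-1$, so the number of helpers in the statement is at least $k$.)

Let $J\subseteq A\setminus I$ have size $k+\Delta-2r+1$. Put $S=I\cup J$ and $\lambda_\gamma=1/Z_S'(\gamma)$. Each $\gamma\in J$ sends the symbol
\[ y_\gamma=\tr\left(\frac{\lambda_\gamma f(\gamma)}{Z_I(\gamma)}\right), \]
which depends on neither $\alpha$ nor $\zeta$. Since $\deg(fP)\le k-1+\Delta-r=|S|-2$, equations \eqref{eq:parity} and \eqref{eq:P} give
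\[ \zeta\,\frac{\lambda_\alpha f(\alpha)}{Z_I'(\alpha)}=-\sum_{\gamma\in J}T(\gamma)\,\frac{\lambda_\gamma f(\gamma)}{Z_I(\gamma)}. \]
Take traces, using first that $T(\gamma)\in B$ and then that $y_\gamma\in B$:
\[ \tr\left(\zeta\,\frac{\lambda_\alpha f(\alpha)}{Z_I'(\alpha)}\right)
=-\sum_{\gamma\in J}\tr\big(\zeta\widehat{G_\alpha}(\gamma)\big)\,y_\gamma
=\tr\Big(-\zeta\sum_{\gamma\in J}\widehat{G_\alpha}(\gamma)\,y_\gamma\Big). \]
This holds for every $\zeta\in F$. Hence the center recovers each lost symbol as
\[ f(\alpha)=-\frac{Z_I'(\alpha)}{\lambda_\alpha}\sum_{\gamma\in J}\widehat{G_\alpha}(\gamma)\,y_\gamma. \qedhere \]
\end{proof}

To use Theorem~\ref{thm:framework}, we need many polynomials of low cyclic degree. Let $d\ge1$ and $1\le L\le t$ be integers, and let $N=\lfloor t/L\rfloor$. Call $G\in\cR$ \emph{$(d,L)$-sparse} if it involves only $Y_0,Y_L,\ldots,Y_{(N-1)L}$ and has degree at most $d$ in each of them. Define
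\[ \Delta(d,L)=d\sum_{j=0}^{N-1}q^{t-1-jL}. \]
Summing the geometric series gives
\begin{equation}\label{eq:Delta}
\Delta(d,L)<\frac dq\left(1+\frac1{q^L-1}\right)|F|\qquad\text{and}\qquad \Delta(d,1)=\frac{d\,(|F|-1)}{q-1}.
\end{equation}

\begin{observation}\label{obs:sparse}
If $G$ is $(d,L)$-sparse, then $\cdeg G\le\Delta(d,L)$.
\end{observation}
\begin{proof}
As $NL\le t$, the indices $0,L,\ldots,(N-1)L$ are pairwise at cyclic distance at least $L$ modulo $t$. After any cyclic shift, their representatives in $\{0,\ldots,t-1\}$, listed in decreasing order, are therefore at most $t-1,\,t-1-L,\,t-1-2L$, and so on.
\end{proof}

\section{Repair schemes for RS codes with one symbol per helper}\label{sec:schemes}

We now give three constructions of sparse repair families. The first works for every failure pattern and is our main result. The second has better constants when $r$ is small. The third tolerates the most failures, but excludes a small fraction of patterns.

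\subsection{Main construction}

For integers $h\ge2$ and $m\ge1$, let
\[ M(h,m)=2+\big\lfloor h\ln(m\log_2h)\big\rfloor. \]

\begin{theorem}\label{thm:main}
Let $\cC\subseteq F^n$ be a Reed-Solomon code of dimension $k$, with any evaluation points. Let $d,L,m\ge1$ and $h\ge2$ be integers with
\[ hd\ge q^L-1\qquad\text{and}\qquad t\ge L\big(4m\,M(h,m)+1\big). \]
Suppose that $1\le r\le q^{Lm}$ and $n\ge k+\Delta(d,L)-r+1$. Then $\cC$ has an exact centralized repair scheme for $r$ failures in which each helper sends one symbol of $B$. Its bandwidth is
\[ k+\Delta(d,L)-2r+1\ \le\ n-r. \]
\end{theorem}

\begin{corollary}\label{cor:one}
For every prime power $q$ and every $\delta>0$, there is $c>0$ so that the following holds for all large $t$. If $n-k\ge(1/q+\delta)|F|$ and $r\le n^{c/\ln\ln n}$, then $\cC$ has an exact centralized repair scheme for $r$ failures that downloads one symbol of $B$ from each of at most $k+(1/q+\delta)|F|$ helpers.
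\end{corollary}

\begin{corollary}\label{cor:tradeoff}
For every $\eps\in(0,1)$ there are $c,C>0$ so that the following holds. Let $n=|F|=2^\ell$ with $\ell$ a power of two, let $k\le(1-\eps)n$, and let $2\le r\le n-k$. Then $\cC$ has an exact centralized repair scheme for $r$ failures that downloads at most
\[ Cn\left(1+e^{-c\log n/\log r}\,\log_2 r\right)\quad\text{bits.} \]
\end{corollary}

\begin{remark}[Optimality]
Consider a full-length code of rate $1-1/q-\delta>0$. By Proposition~\ref{prop:lb} and Corollary~\ref{cor:one}, the least bandwidth $b$ of a linear scheme for $r$ failures satisfies
\[ \big(1-\log_q(1+q\delta)-o(1)\big)\,n\ \le\ b\ \le\ n-r \]
for all $1\le r\le n^{c/\ln\ln n}$. So $b=\Theta(n)$ throughout this range, and the ratio of the two bounds tends to $1$ if we let $n\to\infty$ and then $\delta\to0$.
\end{remark}

Theorem~\ref{thm:main} rests on the following interpolation lemma. Ordinary interpolation on $Q^m$ points uses all exponents with $m$ digits in base $Q$. The lemma says that small digits are enough, if we allow somewhat more of them.

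\begin{lemma}\label{lem:interp}
Let $Q\ge2$ be a power of the characteristic of $F$. Let $d,m\ge1$ and $h\ge2$ be integers with $hd\ge Q-1$, and put $s=2m\,M(h,m)$. If $I\subseteq F$ and $1\le|I|\le Q^m$, then every function $I\to F$ has the form
\[ \beta\mapsto H\big(\beta,\beta^Q,\ldots,\beta^{Q^{s-1}}\big) \]
for a polynomial $H$ over $F$ of degree at most $d$ in each of its $s$ variables.
\end{lemma}

We prove the lemma in Section~\ref{sec:interp}, after deriving the theorem and its corollaries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be a set of $r$ nodes and let $\alpha\in I$. Apply Lemma~\ref{lem:interp}, with $Q=q^L$, to the indicator function of $\alpha$. The hypothesis on $t$ says that $\lfloor t/L\rfloor\ge2s+1$. Thus
\[ H^*=H(Y_0,Y_L,\ldots,Y_{(s-1)L}) \]
is an element of $\cR$, and it isolates $\alpha$ in $I$. By \eqref{eq:frob}, so do
\[ H_\alpha=\sigma^LH^*\qquad\text{and}\qquad K_\alpha=\sigma^{(s+1)L}H^*. \]
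Now $H_\alpha$ involves only $Y_L,Y_{2L},\ldots,Y_{sL}$, and $K_\alpha$ involves only $Y_{(s+1)L},Y_{(s+2)L},\ldots,Y_{2sL}$. The three factors of $G_\alpha=(Y_0-\alpha)H_\alpha K_\alpha$ therefore use disjoint sets of variables, and $G_\alpha$ is $(d,L)$-sparse. By Observation~\ref{obs:sparse}, the $G_\alpha$ form a repair family of degree $\Delta(d,L)$. Theorem~\ref{thm:framework} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Fix $L$ so that $h=q^L-1$ satisfies $h\ge2$ and $1/(qh)\le\delta$. Take $d=1$ and $c=1/(32Lh)$. By \eqref{eq:Delta}, $\Delta(1,L)<(1/q+\delta)|F|\le n-k$.

Let $m\ge1$ be least with $q^{Lm}\ge r$. Since $q^{t-1}\le n\le q^t$, for large $t$ we have $\ln\ln n\ge\frac12\ln t$. Hence, for large $t$, $m\le1+2ct/\ln t\le t$ and $M(h,m)\le2h\ln t$. This gives
\[ L\big(4m\,M(h,m)+1\big)\le 16Lhct+8Lh\ln t+L=\frac t2+8Lh\ln t+L, \]
which is at most $t$ when $t$ is large. So Theorem~\ref{thm:main} applies.
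\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
Here we choose the subfield according to $r$. Put $h=\lceil2/\eps\rceil$ and $a_0=\log_2(1+1/\eps)\ge1$. Choose $C_1$ so that $M(h,m)\le C_1\ln(2m)$ for all $m\ge1$, and put $c=1/(30a_0C_1)$. Write $\rho=\log_2r\ge1$ and $x=\ell/\rho=\log n/\log r$.

If $cx<\ln4$, download $k$ whole symbols. This costs at most $nx\rho\le(4\ln4/c)\,n\rho e^{-cx}$ bits.

Suppose instead that $cx\ge\ln4$. Let $a$ be the least power of two with $a\ge\max(a_0,\rho e^{-cx})$, and let $m=\lceil\rho/a\rceil$. Then $m\le2e^{cx}$ and $ma\le\rho+a\le3a_0\rho$, so
\[ a\big(4m\,M(h,m)+1\big)\le5ma\,M(h,m)\le15a_0C_1\rho\,(cx+\ln4)\le x\rho=\ell. \]
In particular $a\le\ell$, so $a$ divides $\ell$ and $F$ has a subfield $B$ of size $q=2^a$. With $t=\ell/a$ and $L=1$, the last display is the hypothesis on $t$ in Theorem~\ref{thm:main}. Also $q^m\ge r$. Take $d=\lfloor\eps(q-1)\rfloor$. Since $\eps(q-1)\ge1$, we have $d\ge\eps(q-1)/2$, and so $hd\ge q-1$. Finally, $\Delta(d,1)\le\eps n\le n-k$ by \eqref{eq:Delta}. Theorem~\ref{thm:main} now gives a scheme using at most $na\le2n(a_0+\rho e^{-cx})$ bits.
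\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:interp}}\label{sec:interp}

We work in the algebra $F^I$ with coordinatewise multiplication. All dimensions are over $F$. For subspaces $U,W\subseteq F^I$, let $UW$ be the span of the products $uw$ with $u\in U$ and $w\in W$. This operation is commutative and associative, and $W^h$ denotes the $h$-fold product. Write $U|_S$ for the projection of $U$ to the coordinates in $S\subseteq I$, so that $(UW)|_S=U|_S\,W|_S$. We measure the size of $U$ by its \emph{density}
\[ \mu(U)=\min_{\emptyset\ne S\subseteq I}\frac{\dim U|_S}{|S|}. \]
The plan is to split the $s$ digits into blocks of length $m$, and to show that each block moves the density closer to $1$. The first claim is the Pl\"unnecke-type inequality that does this.

\begin{claim}\label{claim:growth}
If $W^h=F^I$ and $\mu(U)>0$, then $\mu(UW)\ge\mu(U)^{1-1/h}$.
\end{claim}

\begin{proof}
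Put $\mu=\mu(U)$ and $\kappa=\mu^{-1/h}$. We will use only that $W^h=F^I$ and that $\dim U|_S\ge\mu|S|$ for all $S\subseteq I$. Both facts survive projection to a subset of $I$. So it is enough to prove that $\dim UW\ge\kappa\mu|I|$.

Choose a subspace $E\subseteq U$, possibly zero, that minimizes $\dim EW-\kappa\dim E$. We first show that
\begin{equation}\label{eq:petridis}
\dim EWV\le\kappa\dim EV\qquad\text{for every subspace }V\subseteq F^I.
\end{equation}
Let $v_1,v_2,\ldots$ be a basis of $V$. Let $V_i$ be the span of $v_1,\ldots,v_i$, with $V_0=0$, and put
\[ E_i=\{z\in E\,:\,v_iz\in EV_{i-1}\}. \]
Multiplication by $v_i$ maps $E$ onto $EV_i/EV_{i-1}$ with kernel $E_i$. It also maps $EW$ onto $EWV_i/EWV_{i-1}$, with a kernel that contains $E_iW$. Therefore
\begin{align*}
\dim EWV_i-\dim EWV_{i-1}&\le\dim EW-\dim E_iW\\
&\le\kappa(\dim E-\dim E_i)\\
&=\kappa(\dim EV_i-\dim EV_{i-1}),
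\end{align*}
where the second line uses the minimality of $E$. Summing over $i$ proves \eqref{eq:petridis}.

Let $S$ be the set of coordinates at which some vector of $E$ is nonzero. Then $EW^h=E\,F^I$ consists of all vectors supported on $S$. Applying \eqref{eq:petridis} with $V=W^{h-1},\ldots,W$ gives
\[ |S|=\dim EW^h\le\kappa^{h-1}\dim EW, \]
that is, $\dim EW\ge\kappa\mu|S|$. Next, $E$ lies in the kernel of the projection to $I\setminus S$, so
\[ \dim U-\dim E\ge\dim U|_{I\setminus S}\ge\mu(|I|-|S|). \]
Using the minimality of $E$ once more, now in comparison with $U$ itself,
\[ \dim UW\ge\dim EW+\kappa(\dim U-\dim E)\ge\kappa\mu|I|. \qedhere \]
\end{proof}

Claim~\ref{claim:growth} never gives density exactly $1$ starting from a smaller density. The next claim supplies the last step.

\begin{claim}\label{claim:half}
If $\mu(U)>1/2$ and $\mu(U')>1/2$, then $UU'=F^I$.
\end{claim}

\begin{proof}
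Otherwise, some nonzero $w\in F^I$ is orthogonal to $UU'$. Let $S$ be the support of $w$. The bilinear form $(u,u')\mapsto\sum_{\beta\in S}w_\beta u_\beta u'_\beta$ is nondegenerate on $F^S$, and $U|_S$ is orthogonal to $U'|_S$ under it. Hence $\dim U|_S+\dim U'|_S\le|S|$, a contradiction.
\end{proof}

Now we define the blocks. For $i\ge0$ and a tuple $a=(a_0,\ldots,a_{m-1})$ of nonnegative integers, let
\[ v_{i,a}=\Big(\prod_{j=0}^{m-1}\beta^{\,a_jQ^{im+j}}\Big)_{\beta\in I}\in F^I, \]
with the convention $0^0=1$. Note that $v_{i,a}v_{i,a'}=v_{i,a+a'}$. Let $W_i$ be the span of the $v_{i,a}$ with $a\in\{0,\ldots,d\}^m$.

\begin{claim}\label{claim:block}
For every $i$, we have $W_i^h=F^I$ and $\mu(W_i)\ge h^{-m}$.
\end{claim}

\begin{proof}
The elements $\beta^{Q^{im}}$, for $\beta\in I$, are distinct, because $Q$ is a power of the characteristic. The vectors $v_{i,a}$ with $a\in\{0,\ldots,Q-1\}^m$ list their powers with exponents $0,\ldots,Q^m-1$. Since $|I|\le Q^m$, these vectors span $F^I$.

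Every integer in $[0,Q-1]$ is a sum of $h$ integers in $[0,d]$, as $hd\ge Q-1$. This proves that $W_i^h=F^I$.

Every integer in $[0,Q-1]$ is also the sum of an integer in $[0,d]$ and an element of $\Gamma=\{0,d+1,\ldots,(h-1)(d+1)\}$. So $W_iV=F^I$, where $V$ is the span of the $h^m$ vectors $v_{i,a}$ with $a\in\Gamma^m$. Projecting to any $S\subseteq I$ gives $|S|\le h^m\dim W_i|_S$.
\end{proof}

To finish, write $M=M(h,m)$, and put $U=W_0\cdots W_{M-1}$ and $U'=W_M\cdots W_{2M-1}$. By Claim~\ref{claim:block} and $M-1$ applications of Claim~\ref{claim:growth},
\[ \log_2\frac1{\mu(U)}\le\left(1-\frac1h\right)^{M-1}m\log_2h\le e^{-(M-1)/h}\,m\log_2h<1, \]
since $M-1>h\ln(m\log_2h)$. The same bound holds for $U'$. By Claim~\ref{claim:half}, $W_0\cdots W_{2M-1}=F^I$. This product is spanned by the functions $\beta\mapsto\prod_{j=0}^{s-1}\beta^{\,a_jQ^j}$ with $0\le a_j\le d$, and Lemma~\ref{lem:interp} follows. \qed

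\subsection{A closed-form construction for small block sizes}

The constants in Lemma~\ref{lem:interp} are too large to be useful over small fields. When $r$ is small, we can instead isolate a point by a product of linear factors, spread over the available variables.

\begin{theorem}\label{thm:small}
Let $\cC\subseteq F^n$ be a Reed-Solomon code of dimension $k$. Let $d,r\ge1$ and $1\le L\le t$ be integers with
\[ 2r-1\le d\lfloor t/L\rfloor\qquad\text{and}\qquad n\ge k+\Delta(d,L)-r+1. \]
Then $\cC$ has an exact centralized repair scheme for $r$ failures with bandwidth $k+\Delta(d,L)-2r+1$ symbols of $B$.
\end{theorem}

\begin{remark}[Numerical comparison]
Take $n=|F|=256$ and $k=79$, so that naive repair costs $632$ bits. As tabulated in~\cite{KKKLW}, the better of the two schemes of~\cite{MBW} uses $409$ bits for $r=2$ and $600$ bits for $r=4$. The choices $(q,d,L)=(2,1,2)$ and $(4,2,1)$ both have $\Delta(d,L)=170$. They give $246$ bits for $r=2$ and $484$ bits for $r=4$, respectively. At this length Theorem~\ref{thm:small} does not always win: for $r=5$, the choice $(16,5,1)$ gives $620$ bits, against $616$.
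\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $|I|=r$, let $\alpha\in I$, and put $N=\lfloor t/L\rfloor$. Assign two indices $j(\beta),j'(\beta)\in\{0,L,\ldots,(N-1)L\}$ to each $\beta\in I\setminus\{\alpha\}$, so that in total $0$ is used at most $d-1$ times and every other index at most $d$ times. This is possible because $2(r-1)\le dN-1$. Set
\[ H_\alpha=\prod_{\beta\in I\setminus\{\alpha\}}\frac{Y_{j(\beta)}-\beta^{q^{j(\beta)}}}{(\alpha-\beta)^{q^{j(\beta)}}}, \]
and define $K_\alpha$ in the same way from $j'$. Both isolate $\alpha$ in $I$, and $(Y_0-\alpha)H_\alpha K_\alpha$ is $(d,L)$-sparse. Now apply Observation~\ref{obs:sparse} and Theorem~\ref{thm:framework}.
\end{proof}

\subsection{A construction for almost all failure patterns}

For a typical set $I$, interpolation is easier than Lemma~\ref{lem:interp} suggests, and $r$ can be almost linear in $n$.

\begin{theorem}\label{thm:random}
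For all $\eps,\eta\in(0,1)$ there is $q_0$ so that the following holds for every prime power $q\ge q_0$ and every $t\ge1$. Let $\cC$ be a full-length Reed-Solomon code with $n=q^t$ and $k\le(1-\eps)n$, and let $1\le r\le n^{1-\eta}$. Then all but at most a $1/(n-1)$ fraction of the sets of $r$ nodes can be repaired by downloading at most one symbol of $B$ from each survivor.
\end{theorem}

\begin{remark}[Large $r$]
The range of $r$ is best possible up to the factor $n^\eta$. Indeed, $r\le k$ lost symbols carry $rt$ independent symbols of $B$, so one symbol per survivor requires $r\le n/t$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Put $u=1+\lceil4/\eta\rceil$, $d_0=\lceil q^{1-\eta/2}\rceil$ and $d=2ud_0+1$. Choose $q_0$ so that $d\le\eps(q-1)$ for all $q\ge q_0$. Then $\Delta(d,1)\le n-k$, by \eqref{eq:Delta}.

Let $V$ be the space of functions $\widehat H:F\to F$, where $H\in\cR$ has degree less than $d_0$ in each variable. The exponents of $X$ that occur are distinct and less than $n$, so
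\[ D:=\dim_F V=d_0^t\ge n^{1-\eta/2}. \]
Identify each $\gamma\in F$ with evaluation at $\gamma$, a linear functional on $V$. It is nonzero because $V$ contains the constants. We can then speak of the span and the independence of a set $S\subseteq F$, and of its rank $\rk(S)=\dim_F V|_S$.

\begin{claim}\label{claim:rank}
Every $S\subseteq F$ has $\rk(S)\ge|S|D/n$.
\end{claim}
\begin{proof}
Since $(X+a)^{q^j}=X^{q^j}+a^{q^j}$, the space $V$ is invariant under translation. Let $\Omega\subseteq F$ be an independent set of size $D$. All of its translates are independent, and the average of $|S\cap(\Omega+a)|$ over $a\in F$ is $|S|D/n$.
\end{proof}

Call $I$ \emph{good} if $|S|\le u\cdot\rk(S)$ for all $S\subseteq I$.

\begin{claim}\label{claim:good}
A uniformly random set $I$ of size $r$ is good with probability at least $1-1/(n-1)$.
\end{claim}
\begin{proof}
Draw $I$ as a random sequence of $r$ distinct points. If $I$ is not good, then for some $j\ge1$ there are $j$ positions in the sequence whose points span the points in $(u-1)j$ other positions. Fix these two sets of positions, and condition on the points in the first. By Claim~\ref{claim:rank}, their span contains at most $jn/D$ points of $F$. As long as all points drawn so far lie in this span, the next one does so with probability at most $j/D$. A union bound shows that $I$ fails to be good with probability at most
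\[ \sum_{j\ge1}\binom rj\binom r{(u-1)j}\left(\frac jD\right)^{(u-1)j}
\le\sum_{j\ge1}\left[r\left(\frac{er}{(u-1)D}\right)^{u-1}\right]^j
\le\sum_{j\ge1}n^{-j}=\frac1{n-1}. \]
The second inequality uses $u-1>e$, $r/D\le n^{-\eta/2}$ and $(u-1)\eta/2\ge2$.
\end{proof}

It remains to repair a good set $I$. Edmonds' theorem~\cite{Edm} states that a matroid is a union of $u$ independent sets if and only if each subset $S$ satisfies $|S|\le u\cdot\rk(S)$. So $I=I_1\cup\cdots\cup I_u$ with each $I_l$ independent.

Fix $\alpha\in I$. By the exchange lemma, $I_l\cup\{\alpha\}$ is independent after the removal of at most one point $\beta_l\ne\alpha$. On an independent set, $V$ realizes every function. So there is $H_l\in\cR$, of degree less than $d_0$ in each variable, such that $\widehat{H_l}$ is $1$ at $\alpha$ and $0$ on the rest of this independent set. If a point $\beta_l$ was removed, multiply $H_l$ by $(Y_0-\beta_l)/(\alpha-\beta_l)$.

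The product $H_\alpha=H_1\cdots H_u$ isolates $\alpha$ in $I$, and has degree at most $ud_0$ in each variable. Thus $G_\alpha=(Y_0-\alpha)H_\alpha^2$ is $(d,1)$-sparse. Observation~\ref{obs:sparse} and Theorem~\ref{thm:framework} finish the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}

At rates below $1-1/q$, a full-length Reed-Solomon code can be repaired from a nearly polynomial number of failures with one symbol of $B$ per survivor. In particular, the $n\log r$ bound of~\cite{MBW} is not tight. We close with three questions that our arguments do not settle.
\begin{enumerate}
\item Does Corollary~\ref{cor:one} hold for all $r\le n^c$, for some constant $c>0$? It would be enough to remove the factor $\ln m$ from Lemma~\ref{lem:interp}. An analogous logarithm separates the bounds of~\cite{LMP,HdQ} from the additive basis conjecture.
\item What happens at high rates when $F$ has no suitable subfield? For $F=\mathbb{F}_{2^\ell}$ with $\ell$ prime and rate at least $1/2$, our results do not improve on \eqref{eq:mbw}.
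\item Our helpers all send a single trace. By letting different helpers send different amounts, can one determine the leading constant of the optimal bandwidth at every rate, and not only near $1-1/q$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{subspace} H.~Dau, T.~X. Dinh, H.~M. Kiah, T.~L. Tran and O.~Milenkovic. Repairing Reed-Solomon codes via subspace polynomials. arXiv:2007.15253.

\bibitem{DDKM} H.~Dau, I.~Duursma, H.~M. Kiah and O.~Milenkovic. Repairing Reed-Solomon codes with multiple erasures. \emph{IEEE Trans. Inform. Theory}, 64(10), 2018. arXiv:1612.01361.

\bibitem{DM} H.~Dau and O.~Milenkovic. Optimal repair schemes for some families of full-length Reed-Solomon codes. In \emph{Proc. ISIT}, 2017. arXiv:1701.04120.

\bibitem{DGWW10} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright and K.~Ramchandran. Network coding for distributed storage systems. \emph{IEEE Trans. Inform. Theory}, 56(9), 2010.

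\bibitem{Edm} J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards}, 69B, 1965.

\bibitem{GR} V.~Guruswami and A.~Rudra. Limits to list decoding Reed-Solomon codes. \emph{IEEE Trans. Inform. Theory}, 52(8), 2006.

\bibitem{gw} V.~Guruswami and M.~Wootters. Repairing Reed-Solomon codes. \emph{IEEE Trans. Inform. Theory}, 63(9), 2017.

\bibitem{HdQ} H.~Hatami and V.~de Quehen. On the additive bases problem in finite fields. arXiv:1607.00563.

\bibitem{KKKLW} H.~M. Kiah, W.~Kim, S.~Kruglik, S.~Ling and H.~Wang. Explicit low-bandwidth evaluation schemes for weighted sums of Reed-Solomon-coded symbols. arXiv:2209.03251.

\bibitem{KKK} W.~Kim, S.~Kruglik and H.~M. Kiah. Trace repair never loses to classical repair: exact and explicit helper nodes selection. arXiv:2509.06492.

\bibitem{KKLK} W.~Kim, S.~Kruglik, G.~Luo and H.~M. Kiah. Robust repair of Reed-Solomon codes. arXiv:2606.05573.

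\bibitem{Lec} C.~Lecouvey. Pl\"unnecke and Kneser type theorems for dimension estimates. arXiv:1109.0134.

\bibitem{LMP} V.~F. Lev, M.~E. Muzychuk and R.~Pinchasi. Additive bases in abelian groups. arXiv:0812.2613.

\bibitem{LWJ} W.~Li, Z.~Wang and H.~Jafarkhani. On the sub-packetization size and the repair bandwidth of Reed-Solomon codes. arXiv:1806.00496.

\bibitem{MBW} J.~Mardia, B.~Bartan and M.~Wootters. Repairing multiple failures for scalar MDS codes. \emph{IEEE Trans. Inform. Theory}, 65(5), 2019. arXiv:1707.02241.

\bibitem{Pet} G.~Petridis. New proofs of Pl\"unnecke-type estimates for product sets in groups. arXiv:1101.3507.

\bibitem{Plu} H.~Pl\"unnecke. Eine zahlentheoretische Anwendung der Graphentheorie. \emph{J. Reine Angew. Math.}, 243, 1970.

\bibitem{SW} N.~Shutty and M.~Wootters. Low-bandwidth recovery of linear functions of Reed-Solomon-encoded data. In \emph{Proc. ITCS}, 2022. arXiv:2107.11847.

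\bibitem{TYB} I.~Tamo, M.~Ye and A.~Barg. The repair problem for Reed-Solomon codes: optimal repair of single and multiple erasures with almost optimal node size. \emph{IEEE Trans. Inform. Theory}, 65(5), 2019.

\bibitem{ZZ} Y.~Zhang and Z.~Zhang. An improved cooperative repair scheme for Reed-Solomon codes. arXiv:1901.03142.

\end{thebibliography}

\end{document}
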